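\documentclass[10pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{intromain}{Theorem~\ref{thm:main}}
\newtheorem*{introdiv}{Theorem~\ref{thm:divisible}}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CE}{\mathsf{CE}}
\newcommand{\BPI}{\mathsf{BPI}}
\newcommand{\HB}{\mathsf{HB}}
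\newcommand{\OP}{\mathsf{OP}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{Extending characters without the prime ideal theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The injectivity of the circle group $\R/\Z$ underlies both Pontryagin duality and the construction of injective resolutions.
  It is not provable in $\ZF$, but it follows from the Boolean prime ideal theorem.
  We show that it is strictly weaker than that theorem.
  In fact, it does not imply the Hahn--Banach theorem, and even in conjunction with the Hahn--Banach theorem it does not imply that every set can be linearly ordered.
  In our models $\Q$, $\Q/\Z$ and all other countable divisible groups are injective as well.

  The models come from a generic poset whose linear extensions carry an integer-valued signed measure of total mass one.
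  A Ramsey theorem provides extensions of a character which depend on a linear order, and integrating against the measure removes this dependence.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We compare the extension theorem for characters with other consequences of the axiom of choice.
Write $\T = \R/\Z$, and call a homomorphism from an abelian group to $\T$ a \emph{character}.
The \emph{character extension principle} is the following statement:
\begin{equation} \tag{$\CE$}
  \text{Every character of a subgroup of an abelian group $B$ extends to a character of $B$.}
\end{equation}
In other words, $\T$ is injective.
In harmonic analysis, this is why a discrete abelian group embeds in its double dual.
In homological algebra, it supplies injective resolutions of modules over any ring.

Some choice is needed to prove $\CE$.
Blass~\cite{Bla79} constructed a model of $\ZF$ with no nonzero injective abelian group, and showed that the injectivity of all divisible groups is equivalent to the axiom of choice.
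For the single group $\T$ one needs less.
Extending a character amounts to solving a system of linear equations in a compact group, so the Boolean prime ideal theorem ($\BPI$) suffices, and $\BPI$ is weaker than the axiom of choice by the theorem of Halpern and L\'evy~\cite{HLe71}.
Many statements proved by such compactness arguments are equivalent to $\BPI$, as is Stone's representation theorem, the counterpart for Boolean algebras of the embedding into the double dual.
To our knowledge, it has not been decided whether $\CE$ is one of them.

We show that it is not.
Let $\HB$ denote the Hahn--Banach theorem, and let $\OP$ denote the statement that every set admits a linear order.
Both are consequences of $\BPI$; see~\cite{Jec73}.

\begin{intromain}
  If $\ZF$ is consistent, then so is each of the following theories:
  \begin{enumerate}[(i)]
  \item $\ZF + \CE + \HB + \neg\OP$;
  \item $\ZF + \CE + \neg\HB + \neg\OP$.
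  \end{enumerate}
  In particular, $\CE + \HB$ does not imply $\BPI$, and $\CE$ does not imply $\HB$.
\end{intromain}

Algebraists usually work with $\Q/\Z$ in place of $\T$, and the same models cover this variant.

\begin{introdiv}
  In both models, every countable divisible abelian group is injective.
\end{introdiv}

The closest earlier results concern other linear extension problems.
Pincus~\cite{Pin72a} proved that $\HB$ does not imply $\BPI$.
K\'atay, T\'oth and Vidny\'anszky~\cite{KTV} proved that compactness for a finite constraint satisfaction problem with a cyclic polymorphism is weaker than $\BPI$, which covers linear equations over a fixed finite field.
In those settings one can average over finite symmetries: over any of them when the values are real, and over those of order prime to $p$ when the values lie in $\Z/p$.
This is not possible for $\T$, which has torsion of every order.
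Indeed, $\CE$ implies the axiom of choice for families of finite sets (Proposition~\ref{pro:basic}).

The averages that do make sense in $\T$ are the integer combinations whose coefficients add up to one.
Such combinations are central to the work of Isbell and Mitchell on exact colimits~\cite{Isb74,IM76}.
Our approach is to make a coherent system of them part of the structure from which the model is built.
A \emph{weight} on a finite poset assigns an integer to each linear extension, with total sum one.
We show that weights have independent coordinates which are compatible with restriction (Corollary~\ref{cor:moments}).
It follows that there is a generic weighted poset $D$, that it becomes a Ramsey structure once a linear extension is added, and that no linear order on it can be defined from finitely many parameters.
Adding a generic structure in order to obtain one choice principle without another goes back to L\"auchli~\cite{Lau64}, who separated choice for finite sets from $\OP$ in this way.

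In Section~\ref{sec:model} we replace each point of $D$ by a set of Cohen reals and form a symmetric extension.
Given a character in this model, we first extend it with the help of a linear extension of $D$.
This step rests on known ideas: the relation between Ramsey properties and $\BPI$~\cite{Bla86}, the use of the Halpern--L\"auchli theorem in~\cite{HLe71}, and Pincus's transfer from permutation models~\cite{Pin72b}.
We prove the equivariant statement that we need in Theorem~\ref{thm:selection}.
The value of the extended character at a given element depends on only finitely much of the linear order.
We can therefore sum these values against the weights, and the result is a character which lies in the model.

\subsection*{Open questions}
We have not been able to answer the following.
\begin{enumerate}
\item Does $\CE$ imply that there is a nonprincipal ultrafilter on $\omega$?
\item Does $\CE + \HB + \OP$ imply $\BPI$?
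\item Does $\CE$ follow from the statement that the characters of every abelian group separate its points?
\end{enumerate}

\subsection*{Notation and conventions}
Section~\ref{sec:posets} takes place in $\ZFC$.
Partial orders are strict, subsets of a poset carry the induced order, and the empty poset is allowed.
We write $L(P)$ for the set of linear extensions of a finite poset $P$, and we use freely that the restriction map $L(P) \to L(Q)$ is surjective for $Q \subseteq P$.
A \emph{basic} subset of $2^\omega$ consists of all sequences with a given finite initial segment.
We refer to~\cite{Hod93} for Fra\"iss\'e limits and to~\cite{Jec73} for symmetric extensions.

\section{Weighted posets}
\label{sec:posets}

This section contains the combinatorial part of the argument.
We describe the weights on a finite poset, deduce amalgamation and Ramsey properties, and use the latter to prove an equivariant selection theorem.

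\subsection{Weights and their moments}

\begin{dfn}
  A \textbf{weight} on a finite poset $P$ is a function $\mu : L(P) \to \Z$ with $\sum_w \mu(w) = 1$.
  Its \textbf{restriction} to $Q \subseteq P$ is the weight
  \[ \mu_Q(v) \ = \sum_{w \in L(P),\ w|Q = v} \mu(w). \]
\end{dfn}

Weights may take negative values.
To parametrize them, fix an auxiliary linear order $\prec$ on the set $P$.
For now it need not extend $<_P$.

\begin{dfn}
  A \textbf{forest} on $P$ is a partial function $\phi$ from $P$ to $P$ with $\phi(x) \prec x$ for all $x \in \dom \phi$.
  Its \textbf{vertex set} is the union of its domain and its image.
  It is \textbf{admissible} if there is a strictly increasing function $h : (P,<_P) \to \R$ with $h(\phi(x)) = h(x)$ for all $x \in \dom\phi$.
  We write $m_\phi : L(P) \to \Z$ for the indicator function of the set of linear extensions in which $x$ precedes $\phi(x)$ for all $x \in \dom\phi$.
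\end{dfn}

A strictly increasing real function on a subset of $P$ extends to one on $P$, as one sees by adding one point at a time.
Thus the admissibility of a forest depends only on the poset induced on its vertex set.

The next proposition is a case of the description, due to Dorpalen-Barry~\cite{Dor23}, of the Varchenko--Gel'fand ring of a cone.
We include a direct proof.

\begin{pro} \label{pro:basis}
  The functions $m_\phi$, for $\phi$ an admissible forest on $P$, form a basis of the abelian group $\Z^{L(P)}$.
\end{pro}

\begin{proof}
  We use induction on $|P|$.
  The empty poset has one linear extension and one forest, and $m_\emptyset = 1$.
  Otherwise, let $x$ be the $\prec$-largest element of $P$ and put $Q = P \setminus \{x\}$.

  For $y \in Q$ incomparable with $x$, let $Q_y$ be the set $Q$ with the transitive relation generated by $<_Q$, the relations $u < y$ for $u <_P x$, and the relations $y < u$ for $x <_P u$.
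  The strictly increasing functions on $Q_y$ are precisely the restrictions of the strictly increasing functions $h$ on $P$ with $h(x) = h(y)$.
  Such an $h$ exists, so $Q_y$ is a poset.
  Since $x$ is not in the image of any forest, the admissible forests on $P$ are of two kinds: the admissible forests on $Q$, and the forests $\psi \cup \{x \mapsto y\}$ with $y$ incomparable with $x$ and $\psi$ admissible on $Q_y$.

  For $v \in L(Q)$, let $J(v)$ be the set of elements which, in the order $v$, come after every $u <_P x$ and before every $u >_P x$.
  Then $y \in J(v)$ if and only if $y$ is incomparable with $x$ and $v \in L(Q_y)$.
  The fibre of $L(P) \to L(Q)$ over $v$ is obtained by inserting $x$ into one of the $|J(v)|+1$ gaps of the interval $J(v)$.
  Let $e_y$ be the indicator function of the event that $x$ precedes $y$.
  On this fibre, the functions $1$ and $e_y$ for $y \in J(v)$ are the indicator functions of the nonempty initial segments of the list of gaps, so they form a basis.
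  The remaining $e_y$ are constant on the fibre.

  Regard $\Z^{L(Q)}$ as a subgroup of $\Z^{L(P)}$.
  By the previous paragraph, there is an isomorphism
  \[ \Z^{L(P)} / \Z^{L(Q)} \ \cong \ \bigoplus_y \Z^{L(Q_y)} \]
  which, for any $g \in \Z^{L(Q)}$, sends the class of $e_y g$ to the restriction of $g$ to $L(Q_y)$, placed in the summand $y$.
  As $m_{\psi \cup \{x \mapsto y\}} = e_y m_\psi$, the statement follows from the induction hypothesis for $Q$ and for the $Q_y$.
\end{proof}

The \textbf{moments} of a weight $\mu$ are the integers $\sum_w \mu(w) m_\phi(w)$, where $\phi$ is a nonempty admissible forest.

\begin{cor} \label{cor:moments}
  Every family of integers indexed by the nonempty admissible forests on $P$ is the family of moments of a unique weight $\mu$.
  The moments of $\mu_Q$ are the moments of $\mu$ at the forests whose vertex sets lie in $Q$.
\end{cor}

\begin{proof}
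  A weight is the same as a homomorphism $\Z^{L(P)} \to \Z$ sending $m_\emptyset = 1$ to $1$, so the first statement follows from Proposition~\ref{pro:basis}.
  If the vertex set of $\phi$ lies in $Q$, then $m_\phi(w)$ depends only on $w|Q$, which gives the second.
\end{proof}

\begin{cor} \label{cor:glue}
  Let $Q_1, \ldots, Q_n$ be subsets of a finite poset $P$, equipped with weights whose restrictions to the pairwise intersections agree.
  Then some weight on $P$ restricts to all of them.
\end{cor}

\begin{proof}
  Choose any auxiliary order on $P$.
  If the vertex set of a nonempty admissible forest lies in some $Q_j$, assign to the forest the corresponding moment of the weight on $Q_j$.
  This does not depend on $j$.
  Assign $0$ to the other forests, and apply Corollary~\ref{cor:moments}.
\end{proof}

\subsection{The generic weighted poset}

From now on, $\cP$ is either the class of finite antichains or the class of all finite posets.
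These two choices will give our two models.

Let $\cK$ be the class of members of $\cP$ equipped with a weight.
An embedding in $\cK$ is an embedding of posets which identifies the weight on its domain with the restriction of the weight on its codomain.
Let $\cK^*$ be the class of members of $\cK$ equipped with a linear extension $\prec$, with the embeddings that also preserve $\prec$.
In $\cK^*$ we always compute moments with respect to $\prec$.
We view these objects as relational structures, with a relation symbol for each isomorphism type of finite tuple.

The classes $\cK$ and $\cK^*$ are hereditary and have countably many isomorphism types.
To amalgamate two structures over a common substructure, take their union with the transitive closure of the two partial orders, merge the linear orders if they are present, and apply Corollary~\ref{cor:glue}.
Thus both are Fra\"iss\'e classes.

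\begin{dfn}
  The \textbf{generic weighted poset} $D$ is the Fra\"iss\'e limit of $\cK$.
  We write $\mu_P$ for the weight on a finite subset $P$ of $D$.
  A linear extension $\prec$ of $D$ is \textbf{generic} if $(D,\prec)$ is a Fra\"iss\'e limit of $\cK^*$.
\end{dfn}

\begin{lem} \label{lem:generic}
  Let $P_0 \subseteq P$ be finite subsets of $D$.
  \begin{enumerate}[(i)]
  \item Every $v \in L(P_0)$ is the restriction of a generic linear extension of $D$.
  \item If $\prec$ is generic and $w \in L(P)$ agrees with $\prec$ on $P_0$, then some automorphism of $D$ fixes $P_0$ pointwise and restricts to an increasing map $(P,w) \to (D,\prec)$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Because linear extensions of subposets extend, the limit of $\cK^*$ has the extension property for $\cK$ after its linear order is forgotten.
  Hence $D$ has a generic linear extension $\prec$.
  Embed $(P_0,v)$ in $(D,\prec)$, extend this embedding to an automorphism of $D$, and pull $\prec$ back along it.
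  This proves (i).
  For (ii), the extension property of $(D,\prec)$ gives an embedding of $(P,w)$ which fixes $P_0$, and this extends to an automorphism of $D$.
\end{proof}

For finite $P_0 \subseteq D$, write $(a,b) \equiv_{P_0} (a',b')$ if an automorphism of $D$ fixing $P_0$ pointwise sends $a$ to $a'$ and $b$ to $b'$.
Call a pair $(a,b)$ \textbf{free} over $P_0$ if $a$ and $b$ are distinct points outside $P_0$ which are incomparable with each other and with every point of $P_0$.
The following configurations will be responsible for the failure of $\OP$ and of $\HB$.

\begin{lem} \label{lem:configurations}
  Let $P_0 \subseteq D$ be finite.
  \begin{enumerate}[(i)]
  \item There are points $d_0, d_1, d_2$ such that $(d_0,d_1)$ is free over $P_0$ and
    \[ (d_0,d_1) \equiv_{P_0} (d_1,d_2) \equiv_{P_0} (d_2,d_0). \]
  \item Suppose that $\cP$ is the class of all finite posets and that $(a,b)$ is free over $P_0$.
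    Then there are pairs $(a_j,b_j) \equiv_{P_0} (a,b)$, for $j = 0,1,2$, such that $b_j <_D a_l$ whenever $j \neq l$.
  \end{enumerate}
\end{lem}

\begin{proof}
  For (i), adjoin to the poset $P_0$ three new points $d_j$, indexed by $\Z/3$, with no new relations.
  By Corollary~\ref{cor:glue}, $\mu_{P_0}$ extends to a weight $\tau$ on $P_0 \cup \{d_0\}$.
  By the same corollary, there is a weight $\nu$ on $P_0 \cup \{d_0,d_1\}$ which restricts to a copy of $\tau$ on both $P_0 \cup \{d_0\}$ and $P_0 \cup \{d_1\}$.
  Transport $\nu$ to $P_0 \cup \{d_j,d_{j+1}\}$ along $(d_0,d_1) \mapsto (d_j,d_{j+1})$.
  These three weights agree on overlaps, so they extend to the whole poset.
  Now embed the result in $D$ over $P_0$.

  For (ii), adjoin six new points $a_j, b_j$ to $P_0$, the only new relations being $b_j < a_l$ for $j \neq l$.
  Each $P_0 \cup \{a_j,b_j\}$ is a copy of the poset $P_0 \cup \{a,b\}$, and we give it the corresponding weight.
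  These sets meet in $P_0$, so we may glue and embed as before.
\end{proof}

\subsection{The Ramsey property}

A class of finite structures is \textbf{Ramsey} if for all $A$ and $B$ in the class and all $r \geq 1$ there is a $C$ in the class with the following property: for every $r$-colouring of the embeddings $A \to C$, there is an embedding $g : B \to C$ such that the composites $ge$, for $e : A \to B$ an embedding, all have the same colour.
We use three known results.
\begin{enumerate}[(R1)]
\item The members of $\cP$ equipped with a linear extension form a Ramsey class.
  For antichains this is Ramsey's theorem.
  For posets, see~\cite{NR18,Sok12}.
\item For any finite relational language, the class of all finite linearly ordered structures is Ramsey~\cite{AH78,NR77}.
\item Given two Ramsey classes with strong amalgamation in disjoint finite relational languages, the class of structures in the combined language whose two reducts lie in the given classes is Ramsey~\cite{Bod14}.
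\end{enumerate}
The classes in (R1) and (R2) are Fra\"iss\'e classes with strong amalgamation, so (R3) applies to them.

\begin{pro} \label{pro:ramsey}
  The class $\cK^*$ is Ramsey.
\end{pro}

\begin{proof}
  Let $A$, $B$ and $r$ be given.
  We may assume that $A$ embeds in $B$.
  Introduce a $k$-ary relation symbol $R_{\phi,n}$ for each $2 \leq k \leq |B|$, each forest $\phi$ with vertex set $\{1 \prec \cdots \prec k\}$, and each nonzero moment $n$ of $B$.
  By (R1)--(R3), the members of $\cP$ equipped with a linear extension $\prec$, a second linear order $\prec'$ and arbitrary relations $R_{\phi,n}$ form a Ramsey class.

  Turn $A$ and $B$ into members $A^+$ and $B^+$ of this class as follows.
  Take $\prec'$ to be $\prec$.
  Let $R_{\phi,n}(x_1,\ldots,x_k)$ hold when $x_1 \prec \cdots \prec x_k$ and the copy of $\phi$ on these points is admissible with moment $n$.
  By Corollary~\ref{cor:moments}, the embeddings $A^+ \to B^+$ are exactly the embeddings $A \to B$.
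  Let $C^+$ witness the Ramsey property for $A^+$, $B^+$ and $r$.

  Define $C \in \cK^*$ to have the partial order and the linear extension $\prec$ of $C^+$, and the following weight.
  If the copy of $\phi$ on $x_1 \prec \cdots \prec x_k$ is admissible, its moment is the sum of all $n$ for which $R_{\phi,n}(x_1,\ldots,x_k)$ holds in $C^+$.
  (An empty sum is $0$.)
  Every embedding $A^+ \to C^+$ or $B^+ \to C^+$ then preserves moments, and is therefore an embedding in $\cK^*$.
  So a colouring of the embeddings $A \to C$ restricts to a colouring of the embeddings $A^+ \to C^+$, and the embedding $B^+ \to C^+$ provided by the choice of $C^+$ is as required.
\end{proof}

We need a version with parameters.
Given a generic $\prec$ and finite sets $P_0 \subseteq A \subseteq D$, let $\Emb_{P_0}(A)$ be the set of embeddings $(A,\prec) \to (D,\prec)$ which fix $P_0$ pointwise.

\begin{cor} \label{cor:ramsey}
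  Let $A$ and $B$ be finite subsets of $D$ containing $P_0$.
  For every finite colouring of $\Emb_{P_0}(A)$, there is a $g \in \Emb_{P_0}(B)$ such that $ge$ has the same colour for all $e \in \Emb_{P_0}(A)$ with image in $B$.
\end{cor}

\begin{proof}
  For each embedding $f$ of $(P_0,\prec)$ in $(D,\prec)$, choose an automorphism $h_f$ of $(D,\prec)$ such that $h_f f$ is the inclusion.
  Give an arbitrary embedding $e$ of $(A,\prec)$ in $(D,\prec)$ the colour of $h_{e|P_0}\, e$.
  Every member of $\cK^*$ embeds in $(D,\prec)$, so Proposition~\ref{pro:ramsey} gives an embedding $g'$ of $(B,\prec)$ which is monochromatic for this colouring.
  Take $g = h_{g'|P_0}\, g'$.
\end{proof}

\subsection{Equivariant selections}
\label{ssec:selection}

Put $I = D \times \omega$, and write $i \mapsto \bar{\imath}$ for the projection $I \to D$ and $\bar{F}$ for the image of $F \subseteq I$.
Let $\cG$ be the group of permutations $\pi$ of $I$ which lie over an automorphism $\bar{\pi}$ of $D$.
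Since the fibres of the projection are countably infinite, a finite partial injection of $I$ which lies over an automorphism of $D$ extends to an element of $\cG$ over that automorphism.
For finite $F \subseteq I$, let $\cG_F$ be the pointwise stabilizer of $F$, and let $\cN_F$ consist of those $\pi \in \cG_F$ for which $\bar{\pi}$ is the identity.

The group $\cG$ acts on $\Omega = (2^\omega)^I$ by $(\pi y)(\pi i) = y(i)$.
A \textbf{condition} is a finite partial function $p$ from $I \times \omega$ to $2$.
It determines a clopen set $[p] \subseteq \Omega$, and we write $p|F$ for its restriction to $F \times \omega$.
We will use the following observation twice:
\begin{equation} \label{eq:move}
  \text{if $q$ extends $p|F$, then $\pi p$ is compatible with $q$ for some $\pi \in \cN_F$.}
\end{equation}
Indeed, the coordinates of $p$ outside $F$ can be moved within their fibres so as to miss those of $q$.

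Let $Q \subseteq 2^\omega$ be the set of eventually zero sequences.
The following is the theorem of Halpern and L\"auchli~\cite{HL66} for binary trees, where a node $s$ is given the colour of the sequence $s000\cdots$.
It is trivial for $k = 0$.

\begin{thm} \label{thm:HL}
  Let $W_1, \ldots, W_k$ be basic subsets of $2^\omega$, and let $\gamma : \prod_j (Q \cap W_j) \to 2$.
  There are $\eps \in 2$ and basic sets $U_j \subseteq W_j$ with the following property.
  For every $n$ there are finite sets $R_j \subseteq Q \cap U_j$ such that $\gamma$ has constant value $\eps$ on $\prod_j R_j$, and each point of $U_j$ has the same first $n$ digits as some point of $R_j$. \qed
\end{thm}

Fix a finite set $E \subseteq I$ and a generic linear extension $\prec$, and put
\[ \Gamma \ = \ \Gamma(E,\prec) \ = \ \{ \pi \in \cG_E : \bar{\pi} \text{ preserves} \prec \}. \]
Let $X$ be a $\Gamma$-set in which each element is fixed by $\Gamma \cap \cG_F$ for some finite $F$, and let $\Gamma$ act on $2^X$ by $(\pi c)(\pi x) = c(x)$.

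\begin{dfn}
  A subset $Y$ of $\Omega \times 2^X$ is \textbf{full} if it is closed and $\Gamma$-invariant and its projection to $\Omega$ is surjective.
  A condition $p$ \textbf{decides} $x \in X$ in $Y$, with value $\eps$, if $c(x) = \eps$ for all $(y,c) \in Y$ with $y \in [p]$.
\end{dfn}

As in Gleason's study of projective spaces~\cite{Gle58}, we pass to a minimal closed set.

\begin{thm} \label{thm:selection}
  Every full set contains a full set $Y$ such that, for each $x \in X$, every condition has an extension which decides $x$ in $Y$.
\end{thm}

\begin{proof}
  By compactness, the intersection of a chain of full sets is full.
  So every full set contains a minimal one, and we show that a minimal full set $Y$ has the stated property.

  Suppose that no extension of $p$ decides $x$.
  Choose $F = E \sqcup \{i_1,\ldots,i_k\}$ such that $\Gamma \cap \cG_F$ fixes $x$.
  For $\eps \in 2$, let $Z_\eps$ be the projection to $\Omega$ of $\{(y,c) \in Y : c(x) = \eps\}$.
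  This set is closed and $\cN_F$-invariant.
  It meets $[q]$ for every extension $q$ of $p$, and hence contains $[p]$.
  By~\eqref{eq:move}, it also contains $[p|F]$.
  Consequently there are a nonempty clopen set $W_E \subseteq (2^\omega)^E$ and pairwise disjoint basic sets $W_1, \ldots, W_k$ such that
  \begin{equation} \label{eq:both}
    y|E \in W_E \ \text{ and } \ y(i_j) \in W_j \text{ for all } j \quad \Longrightarrow \quad y \in Z_0 \cap Z_1 .
  \end{equation}

  For $\eps \in 2$ and a tuple $U$ of basic sets $U_j \subseteq W_j$, let $Y(\eps,U)$ be the set of $(y,c) \in Y$ such that
  \[ c(\pi x) = \eps \quad \text{for all $\pi \in \Gamma$ with $y(\pi i_j) \in U_j$ for every $j$.} \]
  This set is closed and $\Gamma$-invariant.

  \begin{claim}
    For each $z \in (2^\omega)^E$, there is a pair $(\eps,U)$ such that the projection of $Y(\eps,U)$ contains every $y \in \Omega$ with $y|E = z$.
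  \end{claim}

  We first finish the proof assuming the claim.
  There are countably many pairs $(\eps,U)$, and the set of $z$ for which a given pair works is closed.
  By the Baire category theorem, one pair works for all $z$ in a nonempty clopen set $U_E \subseteq W_E$.
  Then
  \[ Y' \ = \ Y(\eps,U) \ \cup \ \{ (y,c) \in Y : y|E \notin U_E \} \]
  is full.
  Take $y$ with $y|E \in U_E$ and $y(i_j) \in U_j$ for all $j$.
  By~\eqref{eq:both}, there is a point $(y,c) \in Y$ with $c(x) = 1-\eps$, and this point is not in $Y'$.
  This contradicts minimality.

  It remains to prove the claim.
  Choose $y^* \in \Omega$ with $y^*|E = z$ such that, for each $d \in D$, the function $y^*$ maps the part of $I \setminus E$ over $d$ bijectively onto $Q$.
  Write $\langle d,q \rangle$ for the point of $I \setminus E$ over $d$ which is sent to $q$.
  Choose $c^*$ with $(y^*,c^*) \in Y$, and put $\Pi = \prod_j (Q \cap W_j)$.

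  Let $e \in \Emb_{\bar{E}}(\bar{F})$ and $q \in \Pi$.
  Since $e$ extends to an automorphism of $(D,\prec)$ and the $q_j$ are distinct, there is a $\pi \in \Gamma$ with $\pi i_j = \langle e(\bar{\imath}_j), q_j \rangle$ for all $j$.
  The element $\pi x$ does not depend on the choice of $\pi$, and we call it $x(e,q)$.
  For finite sets $B \subseteq D$ containing $\bar{E}$ and $R \subseteq \Pi$, consider the functions $\gamma : \Pi \to 2$ for which some $g \in \Emb_{\bar{E}}(B)$ satisfies
  \begin{equation} \label{eq:gamma}
    c^*\big(x(ge,q)\big) = \gamma(q) \quad \text{for all $q \in R$ and all $e \in \Emb_{\bar{E}}(\bar{F})$ with image in $B$.}
  \end{equation}
  These functions form a closed subset of $2^\Pi$, which shrinks as $B$ and $R$ grow.
  It is nonempty by Corollary~\ref{cor:ramsey}, applied to the colouring $e \mapsto (c^*(x(e,q)))_{q \in R}$.
  Hence a single $\gamma$ works for all $B$ and $R$.
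  Apply Theorem~\ref{thm:HL} to $\gamma$ to get $\eps$ and $U$.

  Now let $y|E = z$.
  Fix a finite set $J \subseteq I$ containing $E$, and a number $m$ so large that membership in each $U_j$ depends only on the first $m$ digits.
  By compactness, it suffices to find, for each such $J$ and $m$, a point $(y',c) \in Y$ such that:
  \begin{enumerate}[(a)]
  \item $y'(i)$ and $y(i)$ have the same first $m$ digits for all $i \in J$;
  \item $c(\pi x) = \eps$ whenever $\pi \in \Gamma$, $\pi F \subseteq J$ and $y(\pi i_j) \in U_j$ for all $j$.
  \end{enumerate}

  Choose $n \geq m$ with $2^{n-m} \geq |J|$, and take the sets $R_j$ given by Theorem~\ref{thm:HL} for this $n$.
  There is then an injection $\ell : J \setminus E \to Q$ such that $\ell(i)$ and $y(i)$ have the same first $m$ digits, and such that $\ell(i) \in R_j$ whenever $y(i) \in U_j$.
  Take $g$ as in~\eqref{eq:gamma} for $B = \bar{J}$ and $R = \prod_j R_j$.
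  Choose $\rho \in \Gamma$ with $\rho i = \langle g(\bar{\imath}), \ell(i) \rangle$ for all $i \in J \setminus E$, and put $(y',c) = \rho^{-1}(y^*,c^*)$.
  Then $y'|E = z$ and $y'(i) = \ell(i)$ for $i \in J \setminus E$, so (a) holds.
  For $\pi$ as in (b), put $e = \bar{\pi}|\bar{F}$ and $q_j = \ell(\pi i_j) \in R_j$.
  Then $\rho\pi x = x(ge,q)$, and so
  \[ c(\pi x) \ = \ c^*(\rho\pi x) \ = \ \gamma(q) \ = \ \eps . \qedhere \]
\end{proof}

\section{Characters in a symmetric extension}
\label{sec:model}

We now turn to set theory.
After some elementary facts about $\CE$, we define the model associated to $D$ and solve linear systems in it.
We then show that $\OP$ fails, decide $\HB$ for each choice of $\cP$, and treat countable divisible groups.

\subsection{Characters and linear systems}

In this subsection we work in $\ZF$.

\begin{dfn}
  Let $K$ be $\T$ or $[0,1]$.
  A \textbf{linear system} over $K$, with set of unknowns $S$, is a set of equations
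  \[ n_1 t(s_1) + \cdots + n_m t(s_m) \ = \ \theta, \]
  where $n_j \in \Z$ and $s_j \in S$, and where $\theta$ lies in $\T$ or $\R$, respectively.
  A \textbf{solution} is a function $t : S \to K$ satisfying the equations.
  The system is \textbf{finitely solvable} if each finite subsystem has a solution.
\end{dfn}

\begin{pro} \label{pro:basic} \leavevmode
  \begin{enumerate}[(i)]
  \item If every finitely solvable linear system over $\T$ has a solution, then $\CE$ holds.
    In particular, $\BPI$ implies $\CE$.
  \item $\CE$ implies that every family of nonempty finite sets has a choice function.
  \item $\CE$ implies that every module over every ring embeds in an injective module.
  \end{enumerate}
\end{pro}

\begin{proof}
  (i) Let $\chi$ be a character of a subgroup $A$ of $B$.
  Its extensions are the solutions of the equations $t(b) + t(b') - t(b+b') = 0$ for $b,b' \in B$ and $t(a) = \chi(a)$ for $a \in A$.
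  Since $\T$ is divisible, $\chi$ extends to any subgroup generated by $A$ and finitely many further elements, so this system is finitely solvable.
  Under $\BPI$, the space $\T^S$ is compact for every set $S$~\cite{Jec73}, which gives the hypothesis of (i).

  (ii) Let $\mathcal{S}$ consist of the subsets of members of the family which have at least two elements.
  In $\bigoplus_{S \in \mathcal{S}} (\Z/|S|)^S$, consider the sum of the diagonal subgroups, with the character that sends the vector $(1,\ldots,1)$ in the summand $S$ to $1/|S|$.
  Evaluating an extension on basis vectors gives, for each $S$, a function $S \to \frac{1}{|S|}\Z/\Z$ whose values add up to $1/|S|$.
  Such a function is not constant.
  The points where its representative in $[0,1)$ is least form a nonempty proper subset of $S$.
  Iterating this selection yields a choice function.

  (iii) Write $N^+ = \Hom_\Z(N,\T)$ for a left $R$-module $N$.
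  By $\CE$, the map $N \to N^{++}$ is injective.
  If $F$ is the free right $R$-module on the set $N^+$, then $N^{++}$ embeds in $F^+$.
  The functor $\Hom_R(-,F^+) \cong \Hom_\Z(F \otimes_R -, \T)$ is exact by $\CE$.
\end{proof}

We will also use Luxemburg's theorem~\cite{Lux69} that $\HB$ holds if and only if every nontrivial Boolean algebra carries a finitely additive probability measure.

\subsection{The model}

As usual, we start from a countable transitive model $V$ of a sufficiently large fragment of $\ZFC$, and we carry out Section~\ref{sec:posets} inside $V$.
We force with the conditions of Section~\ref{ssec:selection}, and we let $G$ be a generic filter.
The group $\cG$ acts on conditions and on names.
A finite set $F \subseteq I$ \textbf{supports} a name if $\cG_F$ fixes that name.
A name is \textbf{hereditarily symmetric} if it has a support and all names in its domain are hereditarily symmetric.
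The values of these names form a model $M$ of $\ZF$ with $V \subseteq M \subseteq V[G]$.

The generic filter gives distinct Cohen reals $a_i$ for $i \in I$.
Put
\[ A_d = \{ a_i : \bar{\imath} = d \} \quad \text{and} \quad \A = \{ A_d : d \in D \}. \]
The canonical names satisfy $\pi \dot{A}_d = \dot{A}_{\bar{\pi} d}$.
Hence $M$ contains $\A$, together with the partial order on $\A$ transported from $D$.

We identify real numbers with their lower Dedekind cuts, and the set $\T$ with $[0,1)$.
A \textbf{real name} is a name $t$ which is forced to be a real number and which satisfies
\[ t \ = \ \{ (\check{r},p) : r \in \Q, \ p \Vdash \check{r} < t \}. \]
Every name for a real number is forced equal to exactly one real name.
We form linear combinations of real names, in $\R$ or in $\T$, by passing to this representative.
These operations commute with the action of $\cG$.

\begin{lem} \label{lem:support}
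  Let $F \subseteq I$ be finite.
  \begin{enumerate}[(i)]
  \item If $p$ forces a statement whose parameters are fixed by $\cN_F$, then so does $p|F$.
  \item A real name which is fixed by $\cN_F$ is supported by $F$, and hence is hereditarily symmetric.
  \end{enumerate}
\end{lem}

\begin{proof}
  If an extension $q$ of $p|F$ forced the negation of the statement, then $q$ would be incompatible with $\pi p$ for all $\pi \in \cN_F$, contrary to~\eqref{eq:move}.
  This proves (i).
  For a real name $t$ as in (ii), it follows that whether $p \Vdash \check{r} < t$ depends only on $p|F$, and $(\pi p)|F = p|F$ for $\pi \in \cG_F$.
\end{proof}

\subsection{Solving linear systems}
\label{ssec:solving}

Let $K$ be $\T$ or $[0,1]$.
Throughout this subsection, fix a linear system over $K$ in $M$, with set of unknowns $S$, which is finitely solvable in $M$.
We first express the system in terms which can be handled in $V$.

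A \textbf{box} is a finite sequence of pairs $(s_j,O_j)$, where the $s_j \in S$ need not be distinct and the $O_j$ are relatively open intervals of $K$ with rational endpoints.
A function $t : S \to K$ \textbf{lies in} the box if $t(s_j) \in O_j$ for all $j$.
Working in $M$, call a box \textbf{excluded} if some finite subsystem has no solution which lies in it, and let $\Phi \in M$ be the set of excluded boxes.
The following are immediate, with all points of $K$ taken in $M$.
\begin{enumerate}[(B1)]
\item Given finitely many excluded boxes, some function $S \to K$ lies in none of them.
\item If $s \in S$ and $u_1 \neq u_2$ in $K$, then there is an excluded box $((s,O_1),(s,O_2))$ with $u_j \in O_j$.
\item If $\sum_j n_j t(s_j) = \theta$ is an equation of the system and $\sum_j n_j u_j \neq \theta$, then there is an excluded box $((s_j,O_j))_j$ with $u_j \in O_j$.
\end{enumerate}

Choose hereditarily symmetric names $\dot{S}$ and $\dot{\Phi}$, and a condition $p_0 \in G$ forcing that $\dot{\Phi}$ is a set of boxes on $\dot{S}$ which satisfies (B1).
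Let $E$ support both names and be large enough that $p_0 = p_0|E$.
Let $X$ be the domain of the name $\dot{S}$.
It is a $\cG_E$-set of hereditarily symmetric names.

A \textbf{prohibition} consists of a condition $p$ extending $p_0$ and a finite sequence of pairs $(x_j,O_j)$ with $x_j \in X$, such that $p$ forces the box $((x_j,O_j))_j$ to be in $\dot{\Phi}$.
The set of prohibitions belongs to $V$ and is $\cG_E$-invariant.
A family of real names $t(x)$ for points of $K$ \textbf{respects} this prohibition if $p$ forces that $t(x_j) \notin O_j$ for some $j$.

\begin{lem} \label{lem:one-order}
  For each generic linear extension $\prec$ of $D$, there is in $V$ a $\Gamma(E,\prec)$-equivariant family $(t_\prec(x))_{x \in X}$ of real names for points of $K$ which respects all prohibitions.
\end{lem}

\begin{proof}
  Work in $V$, and let $\eta : 2^\omega \to K$ be the continuous surjection given by binary expansion.
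  Let $Y_0$ be the set of $(y,c) \in \Omega \times 2^{X \times \omega}$ for which there is no prohibition with $y \in [p]$ and $\eta(c(x_j,-)) \in O_j$ for all $j$.
  This set is closed and $\cG_E$-invariant.

  To see that $Y_0$ is full, fix $y \in \Omega$ and finitely many prohibitions with $y \in [p]$.
  Their conditions have a common extension.
  By (B1), it forces that points of $K$ can be assigned to the finitely many names involved so as to avoid all of the corresponding boxes.
  This is a statement about finitely many rational intervals, so it holds in $V$.
  By compactness, $Y_0$ has a point over $y$.

  Apply Theorem~\ref{thm:selection} to the $\Gamma(E,\prec)$-set $X \times \omega$ to get $Y \subseteq Y_0$.
  The conditions deciding $(x,n)$ in $Y$ are dense, and compatible ones give the same value because $Y$ is full.
  So there is a name $\dot{c}(x)$ for the binary sequence whose $n$-th digit is the value with which a condition in the generic filter decides $(x,n)$.
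  Let $t_\prec(x)$ be the real name for $\eta(\dot{c}(x))$.
  This family is equivariant because $Y$ is invariant.

  Suppose that it does not respect some prohibition, with condition $p$.
  Since the $O_j$ are open, some extension $q$ of $p$ then decides, for each $j$, an initial segment of digits of $\dot{c}(x_j)$ all of whose continuations are sent into $O_j$ by $\eta$.
  Any $(y,c) \in Y$ with $y \in [q]$ now contradicts the definition of $Y_0$.
\end{proof}

Next we let the order vary.
In the following lemma, $F$ and $F'$ range over finite subsets of $I$ containing $E$.

\begin{lem} \label{lem:all-orders}
  There is in $V$ a family of real names $t_F(x,w)$ for points of $K$, indexed by the $x \in X$ supported by $F$ and the $w \in L(\bar{F})$, such that:
  \begin{enumerate}[(i)]
  \item $t_F(x,w)$ is supported by $F$;
  \item $t_{F'}(x,w') = t_F(x,w'|\bar{F})$ for $F \subseteq F'$ and $w' \in L(\bar{F}')$;
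  \item $t_{\sigma F}(\sigma x, \bar{\sigma} w) = \sigma\, t_F(x,w)$ for $\sigma \in \cG_E$;
  \item for fixed $F$ and $w$, the family $t_F(-,w)$ respects every prohibition whose names are supported by $F$.
  \end{enumerate}
\end{lem}

\begin{proof}
  For each $v \in L(\bar{E})$, use Lemma~\ref{lem:generic}(i) to choose a generic linear extension $\prec_v$ which restricts to $v$.
  Put $\Gamma_v = \Gamma(E,\prec_v)$, and let $t_v$ be the family given by Lemma~\ref{lem:one-order}.

  Let $F$, $x$ and $w$ be given, and put $v = w|\bar{E}$.
  Say that $\pi \in \cG_E$ \emph{straightens} $w$ if $\bar{\pi} : (\bar{F},w) \to (D,\prec_v)$ is increasing.
  Such a $\pi$ exists by Lemma~\ref{lem:generic}(ii), and we define
  \[ t_F(x,w) \ = \ \pi^{-1}\, t_v(\pi x). \]
  The group $\cN_{\pi F}$ is contained in $\Gamma_v$ and fixes $\pi x$, so it fixes $t_v(\pi x)$.
  By Lemma~\ref{lem:support}(ii), this name is supported by $\pi F$.
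  Thus $\pi^{-1} t_v(\pi x)$ is supported by $F$, which is (i).

  Suppose that $\pi'$ also straightens $w$.
  Then $\bar{\pi}'\bar{\pi}^{-1}$ restricts to an isomorphism $\bar{\pi}\bar{F} \to \bar{\pi}'\bar{F}$ of finite substructures of $(D,\prec_v)$.
  By homogeneity, there is a $\rho \in \Gamma_v$ such that $\rho\pi$ and $\pi'$ agree on $F$.
  The element $\tau = \pi'^{-1}\rho\pi$ lies in $\cG_F$, so
  \[ \pi'^{-1} t_v(\pi' x) \ = \ \pi'^{-1} t_v(\rho\pi x) \ = \ \tau\, \pi^{-1} t_v(\pi x) \ = \ \pi^{-1} t_v(\pi x). \]
  Hence the definition does not depend on $\pi$.

  A permutation which straightens $w'$ also straightens $w'|\bar{F}$, and this gives (ii).
  If $\pi$ straightens $w$, then $\pi\sigma^{-1}$ straightens $\bar{\sigma} w$, and this gives (iii).
  For (iv), move the prohibition by $\pi$, use that $t_v$ respects the result, and move back by $\pi^{-1}$.
\end{proof}

We can now sum over the linear extensions.

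\begin{thm} \label{thm:solve}
  In $M$, every finitely solvable linear system over $\T$ has a solution.
  If $\cP$ is the class of antichains, then the same holds over $[0,1]$.
\end{thm}

\begin{proof}
  We keep the notation above, and begin with $K = \T$.
  For $x \in X$, choose a support $F \supseteq E$ and put
  \begin{equation} \label{eq:average}
    t(x) \ = \sum_{w \in L(\bar{F})} \mu_{\bar{F}}(w)\, t_F(x,w).
  \end{equation}
  This makes sense in $\T$ because the coefficients are integers.
  It does not depend on $F$, by Lemma~\ref{lem:all-orders}(ii) and the compatibility of the weights with restriction.
  Since automorphisms of $D$ preserve the weights, Lemma~\ref{lem:all-orders}(iii) gives $t(\sigma x) = \sigma\, t(x)$ for all $\sigma \in \cG_E$.
  Writing $\operatorname{op}$ for the canonical name of an ordered pair, we conclude that the name
  \[ \big\{ \big(\operatorname{op}(x,t(x)),\, p\big) : (x,p) \in \dot{S} \big\} \]
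  is hereditarily symmetric, with support $E$.
  Its value is a relation $f \subseteq S \times \T$ in $M$ with domain $S$.

  Consider names $x_1, \ldots, x_m \in X$ with values $s_1, \ldots, s_m \in S$, and a common support $F \supseteq E$.
  For $w \in L(\bar{F})$, let $u_j(w) \in M$ be the value of $t_F(x_j,w)$.
  There is no excluded box $((s_j,O_j))_j$ with $u_j(w) \in O_j$ for all $j$.
  Indeed, such a box would come from a prohibition whose condition is in $G$, contradicting Lemma~\ref{lem:all-orders}(iv).

  In particular, if $m = 2$ and $s_1 = s_2$, then (B2) gives $u_1(w) = u_2(w)$ for all $w$.
  So $f$ is a function.
  If $\sum_j n_j t(s_j) = \theta$ is an equation of the system, then (B3) gives $\sum_j n_j u_j(w) = \theta$ for all $w$.
  Therefore
  \[ \sum_j n_j f(s_j) \ = \ \sum_w \mu_{\bar{F}}(w) \sum_j n_j u_j(w) \ = \ \sum_w \mu_{\bar{F}}(w)\, \theta \ = \ \theta, \]
  and $f$ is a solution.

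  If $\cP$ is the class of antichains, then $L(\bar{F})$ consists of all linear orders on $\bar{F}$.
  The uniform probability distributions on these sets are compatible with restriction and are preserved by automorphisms of $D$.
  For $K = [0,1]$, use them in place of $\mu_{\bar{F}}$ in~\eqref{eq:average}.
  The sum is then a convex combination, so it lies in $[0,1]$, and the rest of the proof is unchanged.
\end{proof}

\subsection{Linear orders and measures}

The weights have given us invariant solutions to linear systems.
They do not give an invariant order, and the next lemma transfers this fact to $M$.

\begin{lem} \label{lem:invariant}
  For each function $h : \A \times \A \to \R$ in $M$, there is a finite set $P_0 \subseteq D$ such that $h(A_a,A_b) = h(A_{a'},A_{b'})$ whenever $(a,b) \equiv_{P_0} (a',b')$.
\end{lem}

\begin{proof}
  Let $F$ support a name $\dot{h}$ for $h$, and put $P_0 = \bar{F}$.
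  Let $r$ be a rational number with $r < h(A_a,A_b)$.
  Some $p \in G$ forces that $\dot{h}$ is a real-valued function with $\check{r} < \dot{h}(\dot{A}_a,\dot{A}_b)$.
  The group $\cN_F$ fixes all of these names, so $p|F$ forces the same statement by Lemma~\ref{lem:support}(i).
  An automorphism of $D$ in $V$ witnessing $(a,b) \equiv_{P_0} (a',b')$ lifts to an element of $\cG_F$, which fixes $p|F$ and $\dot{h}$.
  Hence $r < h(A_{a'},A_{b'})$.
  Exchanging the roles of the two pairs completes the proof.
\end{proof}

\begin{pro} \label{pro:no-order}
  In $M$, the set $\A$ has no linear order.
\end{pro}

\begin{proof}
  Apply Lemma~\ref{lem:invariant} to the indicator function of a strict linear order $<$, and take $d_0$, $d_1$ and $d_2$ as in Lemma~\ref{lem:configurations}(i).
  The statements $A_{d_0} < A_{d_1}$, $A_{d_1} < A_{d_2}$ and $A_{d_2} < A_{d_0}$ are then all true or all false.
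  Either way, we get a cycle.
\end{proof}

The next result is an analogue for $D$ of the theorem of Kechris and Soki\'c~\cite{KS12} that the automorphism group of the random poset is not amenable.

\begin{pro} \label{pro:HB}
  The Hahn--Banach theorem holds in $M$ if $\cP$ is the class of antichains, and fails in $M$ if $\cP$ is the class of all finite posets.
\end{pro}

\begin{proof}
  A finitely additive probability measure on a Boolean algebra is a solution over $[0,1]$ of the equations $t(1) = 1$ and $t(b) + t(b') - t(b \vee b') = 0$ for disjoint $b$ and $b'$.
  If the algebra is nontrivial, then a finite subsystem is solved by the point mass at an atom of a finite subalgebra.
  The first statement therefore follows from Theorem~\ref{thm:solve} and Luxemburg's theorem.

  For the second, form in $M$ the direct limit of the power sets of the sets $L(P)$, where $P$ ranges over the finite subsets of the poset $\A$.
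  The transition maps take preimages under restriction and are injective, so the limit is a nontrivial Boolean algebra.
  Suppose that it carries a finitely additive probability measure in $M$.
  Let $h(A,A')$ be the measure of the event that $A$ precedes $A'$, and take $P_0$ as in Lemma~\ref{lem:invariant}.

  By Lemma~\ref{lem:configurations}(i), there is a pair $(a,b)$ which is free over $P_0$.
  Since $h(A_a,A_b) + h(A_b,A_a) = 1$, we may assume that $h(A_a,A_b) \geq 1/2$.
  Take pairs $(a_j,b_j)$ as in Lemma~\ref{lem:configurations}(ii).
  Each of the three events ``$A_{a_j}$ precedes $A_{b_j}$'' has measure at least $1/2$.
  But they are pairwise disjoint, since a linear extension belonging to two of them would contain a cycle $A_{a_j} < A_{b_j} < A_{a_l} < A_{b_l} < A_{a_j}$.
  This is a contradiction.
\end{proof}

Combining these results, we obtain our main theorem.

\begin{thm} \label{thm:main}
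  If $\ZF$ is consistent, then so is each of the following theories:
  \begin{enumerate}[(i)]
  \item $\ZF + \CE + \HB + \neg\OP$;
  \item $\ZF + \CE + \neg\HB + \neg\OP$.
  \end{enumerate}
  In particular, $\CE + \HB$ does not imply $\BPI$, and $\CE$ does not imply $\HB$.
\end{thm}

\begin{proof}
  For either choice of $\cP$, the model $M$ satisfies $\CE$ by Theorem~\ref{thm:solve} and Proposition~\ref{pro:basic}(i), and $\OP$ fails in it by Proposition~\ref{pro:no-order}.
  By Proposition~\ref{pro:HB}, antichains give (i) and posets give (ii).
\end{proof}

\begin{rmk}
  The signs of the weights are essential.
  Nonnegative integer weights are point masses, and would define a linear order on $\A$.
  In the model for (ii), the proof of Proposition~\ref{pro:HB} shows that not even nonnegative real weights are available.
\end{rmk}

\subsection{Countable divisible groups}

Finally, we show that the countable divisible groups in $M$ are retracts of $\T^\omega$.
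The argument is modelled on the construction of a Hamel basis in the Cohen--Halpern--L\'evy model~\cite{BSWY18}.

Let $H$ be the group $\T^\omega$ as computed in $M$, and let $C = \bigcup \A \in M$ be the set of Cohen reals $a_i$.
For a finite set $F \subseteq C$, let $a_F$ be its increasing enumeration in the lexicographic order.
Let $H_F$ be the set of values $f(a_F)$, where $f : (2^\omega)^{|F|} \to \T^\omega$ is a Borel function coded in $V$.
By the usual description of the reals in a Cohen extension, $H_F = \T^\omega \cap V[a_F]$.
The $H_F$ are subgroups of $H$ which increase with $F$, and their union is $H$ by Lemma~\ref{lem:support}(i).
A well-ordering in $V$ of the Borel codes gives, in $M$, a function which assigns a well-ordering of $H_F$ to each $F$.

\begin{lem} \label{lem:distributive}
  For finite subsets $F, F_1, \ldots, F_n$ of $C$, we have
  \[ H_F \cap (H_{F_1} + \cdots + H_{F_n}) \ = \ H_{F \cap F_1} + \cdots + H_{F \cap F_n}. \]
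\end{lem}

\begin{proof}
  One inclusion is clear.
  For the other, suppose that $f(a_F) = \sum_j f_j(a_{F_j})$, and put $F' = \bigcup_j F_j \setminus F$.
  Replacing the Cohen reals in this equation by variables defines a Borel set $B \subseteq (2^\omega)^{|F|} \times (2^\omega)^{|F'|}$ coded in $V$.
  It contains the Cohen generic point $(a_F,a_{F'})$, so it is comeagre in some clopen neighbourhood $U \times U'$ of that point.
  By the Kuratowski--Ulam theorem in $V$, there is a $b \in U' \cap V$ such that the section of $B$ at $b$ is comeagre in $U$.
  This section is coded in $V$, so it contains $a_F$.
  The equation thus remains true when $a_{F'}$ is replaced by $b$, and its $j$-th summand then lies in $H_{F \cap F_j}$.
\end{proof}

\begin{thm} \label{thm:divisible}
  In both models, every countable divisible abelian group is injective.
\end{thm}

\begin{proof}
  We work in $M$.
  The group $H$ is injective, by $\CE$ and the natural isomorphism $\Hom(B,H) \cong \Hom(\bigoplus_\omega B, \T)$.
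  Let $\Delta$ be a countable divisible group.
  The structure theorem for divisible groups needs no choice in the countable case, so $\Delta$ is a countable direct sum of copies of $\Q$ and of Pr\"ufer groups.
  Hence it is a direct summand of $\Delta_0 = \bigoplus_\omega (\Q \oplus \Q/\Z)$.
  In $V$ we can embed $\Delta_0$ in $\T^\omega$, so we regard it as a subgroup of $H_\emptyset$.
  It suffices to construct a retraction $H \to \Delta_0$.

  Fix an enumeration of $\Delta_0$.
  Any homomorphism from a subgroup of $H_F$ to $\Delta_0$ then has a canonical extension to $H_F$: adjoin the elements of $H_F$ in their well-ordering, and at each step use the first value which gives a homomorphism.
  Such a value exists by divisibility.

  We define homomorphisms $\rho_F : H_F \to \Delta_0$, compatible with inclusions, by recursion on $|F|$.
  Let $\rho_\emptyset$ be the canonical extension of the identity of $\Delta_0$.
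  For nonempty $F$, we claim that the maps $\rho_{F'}$ for $F' \subsetneq F$ combine to a homomorphism on $\sum_{F' \subsetneq F} H_{F'}$.
  We must show that if $u_1 + \cdots + u_n = 0$, with $u_j \in H_{F_j}$ and $F_j \subsetneq F$, then $\sum_j \rho_{F_j}(u_j) = 0$.
  This is clear for $n = 1$.
  For $n > 1$, Lemma~\ref{lem:distributive} lets us write $u_1 = \sum_{j \geq 2} u_j'$ with $u_j' \in H_{F_1 \cap F_j}$.
  By compatibility and induction on $n$,
  \[ \sum_{j \geq 1} \rho_{F_j}(u_j) \ = \ \sum_{j \geq 2} \rho_{F_j}(u_j + u_j') \ = \ 0 . \]
  This proves the claim, and we let $\rho_F$ be the canonical extension of the combined map.
  No choices were made in the recursion, so the union of the $\rho_F$ exists in $M$.
  It is the required retraction.
\end{proof}

\end{document}
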